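\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Fr}{\mathsf{A}}
\newcommand{\Cob}{\mathrm{Cob}_{/l}}
\newcommand{\mir}{\mathrm{m}}
\newcommand{\br}[1]{[\![#1]\!]}
\DeclareMathOperator{\Mor}{Mor}
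\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\CF}{CF}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\gr}{gr}
\newcommand{\Kh}{\mathrm{Kh}}
\newcommand{\CKh}{\mathrm{CKh}}
\newcommand{\CBN}{\mathrm{CBN}}
\newcommand{\Khr}{\widetilde{\mathrm{Kh}}}
\newcommand{\BNr}{\widetilde{\mathrm{BN}}}
\newcommand{\CKhr}{\widetilde{\mathrm{CKh}}}
\newcommand{\CBNr}{\widetilde{\mathrm{CBN}}}

\begin{document}

\title{Immersed curves in Khovanov homology: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kotelskiy, Watson and Zibrowius showed that Bar-Natan's complex of a 4-ended tangle is equivalent to a multicurve in the 4-punctured sphere, and that gluing tangles corresponds to taking wrapped Lagrangian Floer homology. We give a short, self-contained proof. It works over any field, and the underlying classification theorem is proved for any surface with an arc system. We replace a complex by its Bockstein spectral sequences, which we then refine by repeatedly intersecting two flags. A three-term formula shows that refinement loses no information. This takes the place of arrow sliding and yields both existence and uniqueness of the multicurve. Morphisms are matched with intersection points by a parity count.
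\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Bar-Natan's complex of a 4-ended tangle}

Bar-Natan \cite{BN05} extended Khovanov homology from links to tangles. His invariant $\br{T}$ of an oriented tangle $T$ is a bigraded complex, well defined up to homotopy equivalence, over a category $\Cob$ of crossingless tangles and cobordisms. Kotelskiy, Watson and Zibrowius \cite{KWZ} discovered that if $T$ has four ends, one of them marked, then this complex amounts to a collection of curves on a 4-punctured sphere. Our purpose is to give a short proof of their result. It comes in three parts, Theorems~\ref{thm:algebra}, \ref{thm:classification} and~\ref{thm:pairing}, all of which are due to them. Throughout, $\kk$ is an arbitrary field.

Let $\cB$ be the $\kk$-algebra of the quiver with two vertices $\bullet$ and $\circ$, a loop $D$ at each vertex and an arrow $S$ in each direction between them, subject to $DS=SD=0$. The quantum gradings are $q(S)=-1$ and $q(D)=-2$. The element $H=D-S^2$ is central, so $\cB$ is an algebra over $R=\kk[H]$.

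\begin{theorem}\label{thm:algebra}
For tangles with four ends, the full subcategory of $\Cob$ on the two crossingless tangles without closed components is isomorphic to $\cB$. Every object of $\Cob$ is isomorphic to a direct sum of shifts of these two.
\end{theorem}

Thus $\br{T}$ may be regarded as a complex over $\cB$, which we call $\cD(T)$.

\subsection{Classification results}

An oriented surface $\Sigma$ with an arc system determines an algebra $\cA$, and two arcs on the 4-punctured sphere give $\cA=\cB$. A multicurve $L$ on $\Sigma$ is a finite set of distinct bigraded immersed curves with local systems. It determines a complex $\Pi(L)$ over $\cA$, whose generators come from the crossings of $L$ with the arcs. Definitions are given in Section~\ref{sec:classification}. The main theorem is the following.

\begin{theorem}[Classification Theorem]\label{thm:classification}
The map $L\mapsto\Pi(L)$ is a bijection from multicurves on $\Sigma$ to homotopy equivalence classes of bigraded complexes over $\cA$. If $N\mapsto L[N]$ denotes its inverse, then there is a bigraded isomorphism
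\[
H_*(\Mor(N,N'))\cong\HF(L[N],L[N']),
\]
where $\HF$ is wrapped Lagrangian Floer homology.
\end{theorem}

\begin{example}
The complex $\circ\xrightarrow{S}\bullet\xrightarrow{D}\bullet\xrightarrow{S^2}\bullet$ comes from an interval which crosses the arc system four times. The complex $\circ\xrightarrow{D-S^2}\circ$ comes from a figure-8 curve with local system $(-1)$.
\end{example}

In general, the arrows of a complex do not line up like this. Each puncture suggests a good basis, and the difficulty is to reconcile these bases along the arcs. We avoid choosing them. The generators at an arc carry two canonical flags, one from each side. Intersecting the two flags produces an object of the same kind and dimension, with more pieces. After finitely many rounds nothing splits any further, and what remains is a multicurve. The one point to be proved is that an isomorphism of refined objects lifts to the original ones, and the lift is given by the formula
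\[
g=\delta+\nu+\alpha\nu\alpha
\]
of Lemma~\ref{lem:key}.

\subsection{Curve invariants of tangles and gluing}

Consider the following complexes of free $R$-modules:
\[
P_1=\Big[q^{-1}h^{-1}R\xrightarrow{\ H\ }qR\Big],\qquad
P_2=\Big[q^{-2}h^{-1}R\oplus h^{-1}R\xrightarrow{\left(\begin{smallmatrix}H&2\\0&H\end{smallmatrix}\right)}R\oplus q^2R\Big].
\]
The three tangle invariants of \cite{KWZ} are the multicurves
\[
\BNr(T)=L[\cD(T)],\qquad \Khr(T)=L[\cD(T)\otimes_RP_1],\qquad \Kh(T)=L[\cD(T)\otimes_RP_2].
\]
Given tangles $T_1$ and $T_2$, rotate $T_1$ by a half turn about an axis in the plane of its diagram, and join each of its ends to the corresponding end of $T_2$. This gives a link $\cL$, with a basepoint where the marked ends meet. We orient $\cL$ and give $T_1$ and $T_2$ the induced orientations. Write $\mir T_1$ for the mirror of $T_1$.

\begin{theorem}[Pairing Theorem]\label{thm:pairing}
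The reduced Bar-Natan homology, the reduced Khovanov homology and the Khovanov homology of $\cL$ over $\kk$ are given, with their bigradings, by
\begin{align*}
\BNr(\cL)&\cong q\HF(\BNr(\mir T_1),\BNr(T_2)),\\
\Khr(\cL)&\cong h^{-1}\HF(\Khr(\mir T_1),\BNr(T_2))\cong\HF(\BNr(\mir T_1),\Khr(T_2)),\\
\Kh(\cL)&\cong h^{-1}\HF(\Kh(\mir T_1),\BNr(T_2))\cong\HF(\BNr(\mir T_1),\Kh(T_2)).
\end{align*}
The first isomorphism is $\kk[H]$-linear.
\end{theorem}

As in \cite{KWZ}, the action of $H$ on $\HF$ is the one carried over from $\Mor$ by Theorem~\ref{thm:classification}. We do not revisit the further results of \cite{KWZ} on mapping classes, mutation and infinite twists.

\subsection{Relationship to other proofs}

In \cite{KWZ}, the multicurve is constructed by the arrow-sliding algorithm of Hanselman, Rasmussen and Watson \cite{HRW}, in the form given by Zibrowius \cite{Zib} and with extra moves to handle coefficients; see also the survey \cite{Han}. Uniqueness is a separate argument, which pairs with test curves and reduces intervals to closed curves by a mapping cone. Morphisms are computed in four cases.

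The classification of objects is also a special case of a theorem of Haiden, Katzarkov and Kontsevich \cite[Theorem~4.3]{HKK}, as noted in \cite[Section~2.6]{KWZ26}. Their proof is the closest to ours. They too pass to vector spaces with two flags, which they call representations of nets, and Burban and Drozd \cite{BD} make a similar reduction for nodal algebras. The resulting problem is solved in \cite{HKK} by a reduction in the style of Nazarova and Roiter \cite{NR}, which includes an analysis of pairs of parallel surjections. The other classical approach, by functorial filtrations \cite{GP,CB}, requires an ordering of words and a splitting lemma for linear relations. For finite-dimensional gentle algebras, morphisms are described by overlaps of words in \cite{ALP} and by intersection points in \cite{OPS}.

The proof below needs no moves, no ordering of words and no theory of pairs of linear maps. It has a single reduction step, which gives existence and uniqueness together and treats closed curves and intervals alike. Apart from Bar-Natan's invariance theorem, it relies only on linear algebra and elementary surface topology.

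\subsection{Origins of the argument}

Our refinement is a linear-algebra version of an induction on pairs of parabolic subgroups due to B\'edard \cite{Bed} and Lusztig \cite{Lus}. We follow the form it takes for the zip data of Pink, Wedhorn and Ziegler \cite[Section~4]{PWZ}; see also \cite{Lang}. What we add is a symmetric formulation with two involutions, which accommodates unoriented curves and their endpoints and reduces the induction step to the formula above, and the application to curves. The definition of Floer homology, and the idea of computing it one face at a time, come from \cite{Zib,KWZ}. Lemma~\ref{lem:basis} is essentially due to Naot \cite{Naot}, and its second part is an instance of his promotion procedure. We include its proof.

\section{Algebraic preliminaries}

This section fixes notation and records two standard lemmas.

\subsection{Complexes}

Let $\cA=\mathcal I\oplus\cA^+$ be a graded $\kk$-algebra, where $\mathcal I$ is spanned by finitely many orthogonal idempotents and $\cA^+$ is an ideal in strictly negative quantum gradings. We place $\cA$ in homological grading $0$. A \emph{complex} over $\cA$, or type~D structure, has finitely many generators, each with an idempotent and a bigrading $(h,q)\in\mathbb Z\times\mathbb Q$. A morphism is a matrix over $\cA$, and an arrow from a generator $u$ to a generator $v$ with label $a$ has degree $\deg v-\deg u+\deg a$. The differential $d$ has degree $(1,0)$ and satisfies $d^2=0$. The morphisms of all degrees form a complex $\Mor(N,N')$ with differential
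\[
\partial g=d'g-(-1)^{h(g)}gd.
\]
Isomorphisms and homotopy equivalences have degree $(0,0)$, and $h^aq^bN$ denotes a shift of $N$. The \emph{constant term} $g_0$ of a morphism $g$ is its part with entries in $\mathcal I$. A complex is \emph{minimal} if $d_0=0$.

\begin{lemma}\label{lem:minimal}
A morphism of degree $(0,0)$ with invertible constant term is invertible. Every complex is homotopy equivalent to a minimal one, which is unique up to isomorphism.
\end{lemma}

\begin{proof}
The map $1-g_0^{-1}g$ strictly raises the quantum grading of generators, so it is nilpotent. A non-zero entry of $d_0$ is an invertible entry of $d$, and its two generators can be removed by Gaussian elimination \cite[Lemma~4.2]{BN07}. Repeating this gives a minimal complex. Between minimal complexes, null-homotopic maps have constant term zero. Hence a homotopy equivalence has invertible constant term.
\end{proof}

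\subsection{Flags}

A \emph{flag} on a finite-dimensional space $V$, indexed by a totally ordered set, is a family of subspaces of the form $F_x=\bigoplus_{x'\le x}U_{x'}$ for some decomposition $V=\bigoplus_xU_x$. We say that this decomposition \emph{splits} the flag. Put $F_{<x}=\sum_{x'<x}F_{x'}$ and $\gr_xV=F_x/F_{<x}$. A second flag $(G_z)$ induces a flag on $\gr_xV$, with graded pieces
\begin{equation}\label{eq:zassenhaus}
(F_x\cap G_z)\big/(F_{<x}\cap G_z+F_x\cap G_{<z}).
\end{equation}
This expression is symmetric in the two flags.

\begin{lemma}\label{lem:flags}
Choose a complement $V_{x,z}$ to the denominator of \eqref{eq:zassenhaus} in its numerator. Then $V=\bigoplus V_{x,z}$, and this decomposition splits both flags.
\end{lemma}

\begin{proof}
For fixed $x$, the $V_{x,z}$ split the induced flag on $\gr_xV$, so their sum is direct and is a complement to $F_{<x}$ in $F_x$. The same holds with the flags exchanged.
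\end{proof}

\section{Link invariants and Bar-Natan's cobordism category}

We identify the morphism spaces of $\Cob$ by evaluating surfaces in a TQFT. This gives Theorem~\ref{thm:algebra} and prepares for the Pairing Theorem.

\subsection{Khovanov and Bar-Natan homology}

Let $\Fr=R[x]/(x^2-Hx)$ be the Frobenius algebra with $\Delta(1)=x\otimes1+1\otimes x-H$ and counit $1\mapsto0$, $x\mapsto1$. The elements $1$ and $x$ have quantum gradings $1$ and $-1$. To a collection of circles $c=c_0\sqcup\dots\sqcup c_r$, of which $c_0$ is marked, the associated TQFT assigns
\[
\Fr^c=R[x_0,\dots,x_r]/(x_i^2-Hx_i).
\]
Applying it to the cube of resolutions of a pointed link gives the complex $\CBN$. The complexes
\[
\CBNr=q^{-1}\CBN/(x_0),\qquad\CKhr=\CBNr/(H),\qquad\CKh=\CBN/(H)
\]
have homology $\BNr$, $\Khr$ and $\Kh$, respectively.

\subsection{Bases of morphism spaces}

Let $\Sk(c)$ be the $\kk$-span of the compact oriented surfaces with boundary $c$, graded by Euler characteristic, modulo Bar-Natan's relations. These say that a sphere is $0$, that a torus is $2$, and that
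\begin{equation}\label{eq:4tu}
C_{12}+C_{34}=C_{13}+C_{24},
\end{equation}
where $C_{ij}$ is obtained from a surface $C$ with four chosen discs by joining the $i$th and $j$th discs with a tube. The component of a surface containing $c_0$ is called \emph{special}. We let $H$ act on $\Sk(c)$ as minus the operation of adding a handle to the special component.

The TQFT evaluates a surface $C$ to an element $\langle C\rangle\in\Fr^c$. Joining two sheets by a tube has the effect of multiplying by $x'+x''-H$, where $x'$ and $x''$ denote multiplication by $x$ on those sheets. It follows that evaluation respects the three relations, and that
\begin{equation}\label{eq:handle}
\langle H\cdot C\rangle=(H-2x_0)\langle C\rangle.
\end{equation}
Let $\Lambda=\kk[x_0]/(x_0^2)$, regarded as an $R$-module on which $H$ acts as $-2x_0$.

\begin{lemma}\label{lem:basis}
The $R$-module $\Sk(c)$ is free, and evaluation induces isomorphisms
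\[
\Sk(c)\cong\Fr^c/(x_0)\quad\text{over }R,\qquad\qquad\Sk(c)\otimes_R\Lambda\cong\Fr^c/(H)\quad\text{over }\Lambda.
\]
They commute with cobordisms that connect the marked circles.
\end{lemma}

\begin{proof}
For $I\subseteq\{1,\dots,r\}$, let $C_I$ be obtained by filling every circle with a disc and joining the disc of $c_0$ by a tube to that of $c_i$ for each $i\in I$. We claim that the $C_I$ span $\Sk(c)$ over $R$.

With discs $3$ and $4$ on the special component, \eqref{eq:4tu} lets us cut any tube, at the cost of adding a tube with at least one end on the special component. Cut in this way along a parallel copy of each of $c_1,\dots,c_r$. In every resulting term, each $c_i$ bounds a disc or lies on the special component. Cutting a handle of a closed component either lowers its genus or joins it to the special component, and spheres vanish. This leaves terms $\pm H^gC_I$, as claimed.

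The maps in the statement are well defined by \eqref{eq:handle}, and natural because the TQFT is a functor. The elements $\langle C_I\rangle=\prod_{i\in I}(x_0+x_i-H)$ are unitriangular in the monomials $\prod_{i\in I}x_i$. So each map takes a spanning set to a basis.
\end{proof}

\subsection{The algebra for 4-ended tangles}

For crossingless 4-ended tangles $a$ and $b$, let $\bar ab$ be the union of circles obtained by joining their corresponding ends. The circle through the marked end is $c_0$. By definition, $\Hom_{\Cob}(a,b)=q^{-2}\Sk(\bar ab)$. The complex $\br{T}$ is the cube of resolutions of $T$, with saddles on its edges. Its homotopy type is an invariant of $T$ by \cite[Theorem~1]{BN05}.

\begin{proof}[Proof of Theorem~\ref{thm:algebra}]
Let $a$ and $b$ be without closed components. If $a\ne b$, then $\bar ab$ is one circle, and the saddle $S=C_\emptyset$ is an $R$-basis of $\Hom(a,b)$. If $a=b$, there are two circles, and a basis is $1=C_\emptyset$, $S^2=C_{\{1\}}$. The surface $S^3$ is a saddle with one handle, so $S^3=-HS$. Setting $D=H+S^2$ therefore defines an $R$-algebra map from $\cB$. It takes the paths $1$, $S$, $S^2$, which span $\cB$ over $R$, to a basis, so it is an isomorphism.

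For arbitrary $a$ and $b$, Lemma~\ref{lem:basis} gives $\Hom(a,b\sqcup\bigcirc)\cong\Hom(a,b)\otimes_R\Fr$, naturally in $a$. By Yoneda's lemma, $b\sqcup\bigcirc\cong qb\oplus q^{-1}b$.
\end{proof}

\section{Classification results}\label{sec:classification}

This section proves Theorem~\ref{thm:classification}. It is independent of the previous one.

\subsection{Surfaces with arc systems}

Let $\Sigma$ be a compact oriented surface with a finite set of disjoint properly embedded arcs. Thicken each arc to a \emph{strip}, which has two \emph{sides}, and call the components of the complement of the strips \emph{faces}. The arcs form an \emph{arc system} if every face $f$ is an annulus, one of whose boundary circles is a component of $\partial\Sigma$, while the other contains $n_f\ge1$ sides. The former circles make up the \emph{inner boundary}, and we think of them as punctures. For a side $s$, let $\alpha s$ be the opposite side of its strip, and let $\sigma s$ be the next side along the oriented boundary of its face.

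The algebra $\cA$ has a basis consisting of an idempotent for each arc and an element $p^n_s$ for each side $s$ and each $n\ge1$. The element $p_s^n$ goes from the arc of $s$ to the arc of $\sigma^ns$, and has quantum grading $-2n/n_f$, where $f$ is the face containing $s$. The product $p^m_{s'}p^n_s$ is $p_s^{m+n}$ if $s'=\sigma^ns$, and is zero otherwise.

\begin{example}
On the 4-punctured sphere, take two arcs with all ends at the marked puncture which separate the other three punctures from each other. The faces have one, two and one sides. They contribute the powers of $D$, $S$ and $D$, respectively, so $\cA=\cB$.
\end{example}

\subsection{Tracks and their refinement}

We now solve the linear algebra problem at the centre of the proof.

\begin{definition}
A \emph{track} $\tau$ is a map of sets $\pi\colon\cX\to\cS$ with totally ordered fibres, together with involutions $\alpha$ of $\cS$ and $\beta$ of $\cX$, which may have fixed points. A \emph{representation} of $\tau$ consists of
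\begin{itemize}
\item a finite-dimensional space $V=\bigoplus_{s\in\cS}V_s$;
\item a flag $(F_x)$ on each $V_s$, indexed by $\pi^{-1}(s)$;
\item linear involutions $\alpha$ of $V$ and $\beta$ of $\gr V=\bigoplus_{x\in\cX}\gr_xV$, which cover the involutions of the index sets and are the identity on each summand whose index is fixed.
\end{itemize}
An isomorphism is a linear isomorphism $g$ that matches the summands and flags and commutes with $\alpha$, such that $\gr g$ commutes with $\beta$.
\end{definition}

One should picture a train track. The $\alpha$-orbits are its switches, the $\beta$-orbits are its branches, and $\pi$ attaches each end of a branch to one side of a switch. Up to the treatment of fixed points, tracks are the nets of \cite{HKK}.

\begin{definition}\label{def:trackcurve}
A \emph{multicurve on $\tau$} consists of a finite set $Y$ with involutions $\alpha$ and $\beta$, a labelling $\ell\colon Y\to\cX$, non-zero finite-dimensional spaces $E_y$ for $y\in Y$, and linear involutions $\alpha$ and $\beta$ of $\bigoplus_yE_y$ covering those of $Y$, such that:
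\begin{enumerate}
\item $\pi\ell\alpha=\alpha\pi\ell$ and $\ell\beta=\beta\ell$;
\item $\alpha$ is the identity on $E_y$ if it fixes $\pi\ell y$, and $\beta$ is the identity on $E_y$ if it fixes $\ell y$;
\item distinct points of $Y$ have distinct itineraries, where the \emph{itinerary} of $y$ is the function $w\mapsto\ell(wy)$ on words $w$ in $\alpha$ and $\beta$.
\end{enumerate}
An isomorphism is a bijection of the sets $Y$ together with isomorphisms of the spaces $E_y$, compatible with labels and involutions.
\end{definition}

A multicurve $L$ gives a representation $V(L)$. Put $V_s=\bigoplus_{\pi\ell y=s}E_y$, and use the flag split by the labels, so that $\gr V=V$.

\begin{observation}\label{obs:unbranched}
Call a representation \emph{unbranched} if each $V_s$ has at most one non-zero graded piece. An unbranched representation is the same thing as a multicurve for which $\pi\ell$ is injective: take $Y=\{s\mid V_s\neq0\}$. The two notions of isomorphism agree.
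\end{observation}

The \emph{refinement} $\tau^\sharp$ of a track has the branches of $\tau$ as its switches. Precisely, $\cS^\sharp=\cX$, $\alpha^\sharp=\beta$ and
\[
\cX^\sharp=\{(x,z)\in\cX\times\cX\mid\pi z=\alpha\pi x,\text{ and }z=x\text{ if }\alpha\pi x=\pi x\}.
\]
We set $\pi^\sharp(x,z)=x$, order the fibres by $z$, and put $\beta^\sharp(x,z)=(z,x)$.

A representation $V$ of $\tau$ gives a representation $V^\sharp$ of $\tau^\sharp$ as follows. Put $V^\sharp_x=\gr_xV$ and $\alpha^\sharp=\beta$. The space $V_s$ has a second flag $G_z=\alpha F_z$, indexed by $\pi^{-1}(\alpha s)$, which induces a flag on $V_x^\sharp$ for each $x\in\pi^{-1}(s)$. Its graded pieces are the quotients \eqref{eq:zassenhaus}. The map $\alpha$ carries the piece indexed by $(x,z)$ to the one indexed by $(z,x)$, and this defines $\beta^\sharp$. If $\alpha s=s$, then the two flags coincide, only the pieces $(x,x)$ survive, and $\beta^\sharp$ is the identity on them, as required.

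\begin{lemma}\label{lem:key}
Representations $V$ and $W$ are isomorphic if and only if $V^\sharp$ and $W^\sharp$ are.
\end{lemma}

\begin{proof}
Refinement involves no choices, which gives one direction. For the other, use Lemma~\ref{lem:flags} to write
\[
V=\bigoplus_{(x,z)\in\cX^\sharp}V_{x,z}\qquad\text{with}\qquad\alpha V_{x,z}=V_{z,x}.
\]
To arrange the last condition, split one $V_s$ in each $\alpha$-orbit and transport the splitting by $\alpha$. Do the same for $W$. These splittings identify $V$ with both $V^\sharp$ and $\gr V^\sharp$, and likewise for $W$. An isomorphism $V^\sharp\to W^\sharp$ then becomes a triangular map $\delta+\nu\colon V\to W$, with
\[
\delta(V_{x,z})\subseteq W_{x,z},\qquad\nu(V_{x,z})\subseteq\bigoplus_{z'<z}W_{x,z'}.
\]
Its associated graded map commutes with $\beta^\sharp$, which says that $\delta$ commutes with $\alpha$. Hence so does
\[
g=\delta+\nu+\alpha\nu\alpha.
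\]
The last term sends $V_{x,z}$ into $\bigoplus_{x'<x}W_{x',z}$. Therefore $g$ preserves the flags $F$, and $\gr g=\delta+\nu$ is the given isomorphism. In particular, $\gr g$ is invertible and commutes with $\alpha^\sharp=\beta$. So $g$ is an isomorphism of representations.
\end{proof}

For a multicurve, refinement is only a relabelling. Let $L^\sharp$ have the same $Y$ and $E_y$ as $L$, with $\alpha^\sharp=\beta$, $\beta^\sharp=\alpha$ and $\ell^\sharp y=(\ell y,\ell\alpha y)$.

\begin{lemma}\label{lem:relabel}
The map $L\mapsto L^\sharp$ is a bijection from multicurves on $\tau$ to multicurves on $\tau^\sharp$, which preserves and reflects isomorphism. Moreover, $V(L^\sharp)\cong V(L)^\sharp$.
\end{lemma}

\begin{proof}
The inverse exchanges the involutions back and sets $\ell=\pi^\sharp\ell^\sharp$. Indeed, the identity $\ell^\sharp\beta^\sharp=\beta^\sharp\ell^\sharp$ says precisely that the second coordinate of $\ell^\sharp y$ is $\ell\alpha y$, and the other half of condition~(1) for $L^\sharp$ reads $\ell\beta=\beta\ell$. Since $\beta^\sharp$ fixes $\ell^\sharp y$ if and only if $\alpha$ fixes $\pi\ell y$, the two halves of condition~(2) are exchanged. The itineraries for $\ell$ and $\ell^\sharp$ determine each other. Finally, the $E_y$ split both flags of $V(L)$, with $E_y$ in position $(\ell y,\ell\alpha y)$.
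\end{proof}

\begin{theorem}\label{thm:tracks}
Every representation of a track is isomorphic to $V(L)$ for a multicurve $L$, which is unique up to isomorphism.
\end{theorem}

\begin{proof}
Refinement preserves $\dim V$. Unless $V$ is unbranched, it strictly increases the number of non-zero summands $V_s$. So some iterated refinement $V^{\sharp n}$ is unbranched. By Observation~\ref{obs:unbranched} and Lemma~\ref{lem:relabel}, it is isomorphic to $V(L)^{\sharp n}$ for a multicurve $L$ on $\tau$. By Lemma~\ref{lem:key}, $V\cong V(L)$.

Now suppose $V(L_1)\cong V(L_2)$. By induction, the label of a point $y$ after $n$ refinements records $\ell(wy)$ for every subword $w$ of the alternating word $\alpha\beta\alpha\cdots$ of length $n$. By condition~(3), these labels are distinct for large $n$. After one more refinement, $\pi\ell$ is injective for both multicurves. Their representations are still isomorphic, so by Observation~\ref{obs:unbranched} the refined multicurves are isomorphic. Then $L_1\cong L_2$ by Lemma~\ref{lem:relabel}.
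\end{proof}

\subsection{Complexes as representations of a track}

We return to the surface $\Sigma$. Let $\cS$ be the set of \emph{graded sides}, that is, sides together with a bigrading $(h,q)$. On $\cS$, the map $\alpha$ keeps the bigrading, $\sigma$ raises $q$ by $2/n_f$, and $s\mapsto s[1]$ raises $h$ by $1$. The \emph{track of $\Sigma$} has $\cX=\cS\times\mathbb Z$, with each fibre ordered by
\[
-1<-2<-3<\dots<0<\dots<3<2<1.
\]
The involution $\beta$ fixes $(s,0)$ and, for $n\ge1$, exchanges $(s,n)$ with $(\sigma^ns[1],-n)$.

Given a complex $N$, let $V_s$ be the span of its generators at the arc of $s$ and in the bigrading of $s$. Then $V=\bigoplus_sV_s$ contains two copies of each generator, exchanged by an involution $\alpha$. Encode a morphism $N\to N'$ as a polynomial $g=\sum_ng_nt^n$ of linear maps $V\to V'$, where $g_0$ records the coefficients of the idempotents and $g_n$ those of the $p^n_s$. By the definition of $\cA$, composition is multiplication of polynomials, and the morphisms of degree $(0,0)$ are exactly the polynomials with
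\begin{equation}\label{eq:poly}
g_n(V_s)\subseteq V'_{\sigma^ns}\qquad\text{and}\qquad g_0\alpha=\alpha g_0.
\end{equation}
Grade the free $\kk[t]$-module $M=V[t]$ by placing $t^nV_{\sigma^ns}$ in degree $s$. The first condition in \eqref{eq:poly} then says that $g\colon M\to M'$ preserves degrees, while $d$ maps degree $s$ to degree $s[1]$. So the faces interact only through the condition on $g_0$.

\begin{lemma}\label{lem:smith}
If $N$ is minimal, then $M$ has a homogeneous basis $\{u_i,v_i,w_j\}$ with $du_i=t^{n_i}v_i$ for some $n_i\ge1$, and $dv_i=dw_j=0$.
\end{lemma}

\begin{proof}
In a homogeneous basis, the entries of $d$ are monomials. If $d\neq0$, pick a non-zero entry of least exponent $n$, in the column of a basis vector $u$. The cycle $v=t^{-n}du$ can replace the basis vector of its row. Subtracting multiples of $u$ from the remaining basis vectors, we arrange that their differentials have no $v$-component. Since $d^2=0$, they have no $u$-component either. Split off $u$ and $v$, and repeat.
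\end{proof}

Let $N$ be minimal, and write $m(0)\in V$ for the constant term of $m\in M$. The Bockstein spectral sequence of $M$ consists of the graded subspaces
\[
Z_n=\{m(0)\mid dm\in t^nM\},\qquad B_n=\{(t^{-n}dm)(0)\mid dm\in t^nM\},\qquad Z_\infty=\{m(0)\mid dm=0\}
\]
and the maps
\begin{equation}\label{eq:bockstein}
Z_n/Z_{n+1}\longrightarrow B_n/B_{n-1},\qquad m(0)\longmapsto(t^{-n}dm)(0).
\end{equation}
In the basis of Lemma~\ref{lem:smith}, $B_n$ is spanned by the $v_i(0)$ with $n_i\le n$, the space $Z_\infty$ by all $v_i(0)$ and $w_j(0)$, and $Z_n$ by $Z_\infty$ and the $u_i(0)$ with $n_i\ge n$. Hence
\[
0=B_0\subseteq B_1\subseteq B_2\subseteq\dots\subseteq Z_\infty\subseteq\dots\subseteq Z_2\subseteq Z_1=V,
\]
and \eqref{eq:bockstein} is a well-defined isomorphism, sending $u_i(0)$ to $v_i(0)$ when $n_i=n$. We obtain a representation $V(N)$ of the track of $\Sigma$. Its flags are given by $F_{-n}=B_n$, $F_0=Z_\infty$ and $F_n=Z_n$. The involution $\beta$ is given by the maps \eqref{eq:bockstein} and their inverses, and is the identity on $\gr_0V$.

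\begin{proposition}\label{prop:lift}
Minimal complexes $N$ and $N'$ are isomorphic if and only if $V(N)$ and $V(N')$ are.
\end{proposition}

\begin{proof}
The constant term of an isomorphism of complexes is an isomorphism of representations. Conversely, let $g_0\colon V(N)\to V(N')$ be an isomorphism, and take a basis of $M$ as in Lemma~\ref{lem:smith}. Since $g_0$ preserves the flags, there are homogeneous $u_i',v_i',w_j'\in M'$ with
\[
u_i'(0)=g_0u_i(0),\qquad w_j'(0)=g_0w_j(0),\qquad d'u_i'=t^{n_i}v_i',\qquad d'w_j'=0.
\]
Since $\gr g_0$ commutes with $\beta$, the difference $g_0v_i(0)-v_i'(0)$ lies in $B'_{n_i-1}$. So it equals $(t^{1-n_i}d'm)(0)$ for some homogeneous $m\in M'$. Replacing $u_i'$ by $u_i'+tm$ keeps its constant term and achieves $v_i'(0)=g_0v_i(0)$.

Now $u_i\mapsto u_i'$, $v_i\mapsto v_i'$, $w_j\mapsto w_j'$ is a degree-preserving chain map with constant term $g_0$. It satisfies \eqref{eq:poly}, so it is a morphism over $\cA$. It is invertible by Lemma~\ref{lem:minimal}.
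\end{proof}

\subsection{Classification of objects}

A \emph{curve} on $\Sigma$ is an immersed circle representing a primitive element of $\pi_1(\Sigma)$, or an immersed interval with ends on the inner boundary. Curves are unoriented and taken up to homotopy, with ends free to slide. We exclude those that can be homotoped into the inner boundary, since they give the zero complex.

The lifted faces and strips in the universal cover of $\Sigma$ are the vertices and edges of a tree, and a curve can be pulled tight so that its lifts follow geodesics in this tree. It then alternates between segments crossing strips and \emph{joins} in faces. A join is either \emph{one-sided}, running from a side to the inner boundary, or \emph{two-sided}, winding $n\ge1$ steps around the face between sides $s$ and $\sigma^ns$. The sequence of strips and joins, up to reversal and rotation, is a complete invariant of the homotopy class. A circle is primitive if and only if its cyclic sequence is not a repetition of a shorter one.

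A \emph{bigrading} of a curve assigns a bigrading to each strip crossing, such that the arrow $p_s^n$ of every two-sided join has degree $(1,0)$. A \emph{local system} is a non-zero flat $\kk$-vector bundle $E$ of finite rank on the domain of the curve, up to isomorphism. On an interval it is just a rank, and on an oriented circle it is a similarity class of invertible matrices. A \emph{multicurve on $\Sigma$} is a finite set of distinct bigraded curves, each with a local system. Its complex $\Pi(L)$ has a copy of the fibre of $E$ at each strip crossing. For each two-sided join, it has an arrow given by $p_s^n$ times parallel transport.

\begin{observation}\label{obs:dictionary}
Multicurves on $\Sigma$ are the same as isomorphism classes of multicurves on the track of $\Sigma$. Let $Y$ be the set of points at which the curves meet the sides, and let $E_y$ be the fibre at $y$. The map $\alpha$ is transport across the strip. The map $\beta$ is transport along the join if this is two-sided, and the identity otherwise. The label of $y$ is $(s,n)$, where $s$ is its graded side and $n$ is the signed length of its join, taken to be $0$ for a one-sided join. Conversely, data satisfying conditions~(1) and~(2) of Definition~\ref{def:trackcurve} assemble into tight bigraded circles and intervals with local systems.

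It remains to interpret condition~(3). Having the same itinerary is an equivalence relation preserved by $\alpha$ and $\beta$. It never identifies $y$ with $\alpha y$, or with $\beta y$ if $\beta y\neq y$, because the labels differ. So the quotient map is a covering of labelled compact 1-manifolds. It is injective exactly when no component is repeated and no circle is a multiple cover of a bigraded circle. Finally, if a bigraded circle is a multiple cover of an ungraded one, then the change in bigrading over one period has finite order, and so vanishes. Thus condition~(3) says that the curves are primitive and distinct.
\end{observation}

\begin{proof}[Proof of Theorem~\ref{thm:classification} for objects]
In $\Pi(L)$, the differential is $t^n\beta$ on $E_y$ if $\ell y=(s,n)$ with $n\geq1$, and zero on all other $E_y$. So $\Pi(L)$ is minimal, it is already in the form of Lemma~\ref{lem:smith}, and $V(\Pi(L))=V(L)$. By Lemma~\ref{lem:minimal} and Proposition~\ref{prop:lift}, a minimal complex $N$ is homotopy equivalent to $\Pi(L)$ if and only if $V(N)\cong V(L)$. By Theorem~\ref{thm:tracks} and Observation~\ref{obs:dictionary}, this holds for exactly one $L$.
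\end{proof}

\subsection{Classification of morphisms}

We recall wrapped Floer homology as defined in \cite{KWZ}. Identify the universal cover of a face, minus its inner boundary, with the upper half-plane. Do this so that the lifted sides are short intervals centred at the integers and $\sigma$ is translation by $1$.

Multicurves $L$ and $L'$ are put in \emph{pairing position} as follows. The first meets the sides near the points $m+\varepsilon$ and the second near the points $m-\varepsilon$, where $m\in\mathbb Z$. Both cross the strips in straight lines. A two-sided join leaves its left endpoint with slope $1$ and drops vertically to its right endpoint. A one-sided join of $L$ is a ray of slope $1$, which is the wrapping, and a one-sided join of $L'$ is a vertical ray. We give the former the formal second endpoint $+\infty$, and the latter $-\infty$. There are two kinds of intersection points.
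\begin{itemize}
\item In a strip, each strand of $L$ crosses each strand of $L'$ once, in an \emph{upper} point. It is graded like the idempotent arrow between the two strip crossings.
\item In a lifted face, joins $c=[i,j]$ of $L$ and $c'=[i',j']$ of $L'$ cross once if their endpoints alternate, and are disjoint otherwise. The crossing is a \emph{lower} point. It is graded like the arrow from $i$ to the endpoint of $c'$ lying between $i$ and $j$.
\end{itemize}
The complex $\CF(L,L')$ has a summand $\Hom(E,E')$ of maps between the fibres at each intersection point. Its differential is the sum, over immersed bigons with convex corners, of parallel transport along the boundary of the bigon. Its homology is $\HF(L,L')$.

\begin{observation}\label{obs:bigons}
Lift a curve of $L$ and a curve of $L'$ to the universal cover. The lifts are embedded and follow geodesics in a tree, so the faces and strips visited by both form a connected segment. They cross once in each strip of this segment. They cross once in each interior face, where the two joins connect the same sides, and at most once in a face at either end. So the crossings occur in the same order along both lifts, and are alternately upper and lower.

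Two consecutive crossings bound a bigon. Consecutive bigons have opposite orientations, so no other two crossings bound one. Each bigon passes through a single side, between $m-\varepsilon$ and $m+\varepsilon$, with its lower corner in the half-plane. Hence all bigons run in the same direction, which in the convention of \cite{KWZ} is from upper to lower. In summary, an upper point and a side of its strip give a bigon precisely when the two lifted joins leaving through that side cross, and every bigon arises in this way.
\end{observation}

Let $\Gamma$ be the graph whose vertices are the intersection points and whose edges are the bigons. Its vertices have valence at most two, and only finitely many are upper. So its components are finite paths and cycles.

\begin{proof}[Proof of Theorem~\ref{thm:classification} for morphisms]
Split $\Mor(\Pi(L),\Pi(L'))$ as $\Mor^0\oplus\Mor^+$, according to whether arrows are labelled by idempotents or by elements of $\cA^+$. Then $\Mor^0$ is the upper part of $\CF(L,L')$, and $\Mor^+$ is a subcomplex containing the image of $\partial$. Choose a chain map $\Mor^+\to H_*(\Mor^+)$ sending each cycle to its class. Together with the identity of $\Mor^0$, it gives a quasi-isomorphism from $\Mor$ to
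\begin{equation}\label{eq:twoterm}
\Big[\Mor^0\xrightarrow{\ \partial\ }H_*(\Mor^+)\Big].
\end{equation}
We show that this complex is isomorphic to $\CF(L,L')$.

\smallskip\noindent\emph{Generators.}
Up to deck translation, an arrow in $\Mor^+$ is a pair $(u,v)$ with $u<v$, where $u$ is an endpoint of a lifted join $c=[i,j]$ of $L$ and $v$ is an endpoint of a lifted join $c'=[i',j']$ of $L'$. The offsets $\pm\varepsilon$ ensure that $u<v$ means positive length, and formal endpoints never satisfy this inequality. The differential preserves the pair of joins. So $\Mor^+$ is a direct sum of complexes $K(c,c')\otimes\Hom(E,E')$, where $K(c,c')$ is the subcomplex of the square
\[
\begin{tikzcd}[column sep=large]
(j,i')\arrow[r,"1"]\arrow[d,"\pm1"']&(j,j')\arrow[d,"\mp1"]\\
(i,i')\arrow[r,"1"]&(i,j')
\end{tikzcd}
\]
spanned by the pairs with $u<v$. A subcomplex spanned by vertices of this square has one-dimensional homology if the number of vertices is odd, and is acyclic if the number is even. For $K(c,c')$, the number is odd exactly when the endpoints alternate. It is $1$ for $i'<i<j'<j$, with homology generated by $(i,j')$, and $3$ for $i<i'<j<j'$, with homology generated by $(i,i')\pm(j,j')$. Hence $H_*(\Mor^+)$ is the lower part of $\CF(L,L')$, with the same bigrading.

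\smallskip\noindent\emph{The differential.}
The differential of an upper generator has one contribution from each side of its strip. Fix a side. The two strands leave through it along joins $c$ and $c'$, with endpoints $u=m+\varepsilon$ and $v=m-\varepsilon$. The contribution is $\partial(u,v)\in K(c,c')$, computed in the square, times parallel transport. If $c$ and $c'$ are disjoint, it vanishes in homology because $K(c,c')$ is acyclic. If they cross, then adjoining $(u,v)$ to $K(c,c')$ gives a subcomplex with an even number of vertices. This is acyclic, so $\partial(u,v)$ is the generator above, up to sign. By Observation~\ref{obs:bigons}, \eqref{eq:twoterm} agrees with $\CF(L,L')$ up to a sign on each edge of $\Gamma$.

\smallskip\noindent\emph{Signs.}
These signs can be removed by changing the signs of generators, provided that their product around each cycle of $\Gamma$ is $+1$. At a lower vertex of a cycle, the two edges come from $(i,i')$ and $(j,j')$. Their signs are $1$ and $-(-1)^h$, where $h$ is the common homological grading of the upper vertices of the cycle. The lower vertices correspond to the joins along a closed path in $L$. Each of these joins changes the homological grading of $L$ by $\pm1$, so there is an even number of them. The product is therefore $+1$.
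\end{proof}

\subsection{A formula for the dimension}

The graph $\Gamma$ also gives the formula of \cite{Zib,KWZ} for computing without pairing position.

\begin{corollary}
Let $\gamma$ and $\gamma'$ be closed curves with local systems $X$ and $X'$ of ranks $n$ and $n'$. Then the dimension of $\HF$ is $nn'$ times their minimal intersection number, unless they are homotopic as ungraded curves. In that case, orienting them alike, one must add $2\dim\{\varphi\mid X'\varphi=\varphi X\}$.
\end{corollary}

\begin{proof}
The components of $\Gamma$ correspond to pairs of lifts that meet, up to deck transformations. A path contributes $\kk^{nn'}$ to homology if it has an odd number of vertices, and nothing otherwise. Two lifts with different axes cross an odd number of times if and only if their ends are linked. Linked pairs correspond to the crossings of hyperbolic geodesic representatives, which realise the minimal intersection number. A cycle occurs only when the lifts have the same axis, and then just once, since the curves are primitive. It contributes the kernel and cokernel of $\varphi\mapsto X'\varphi X^{-1}-\varphi$.
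\end{proof}

\section{The Pairing Theorem}

It remains to recognise the morphism complex of two tangles as a cube of resolutions. Let $\cC$ be the complex obtained by applying $\Sk$ to the cube of resolutions of the pointed link $\cL$. By Lemma~\ref{lem:basis}, it is a bounded complex of free $R$-modules, and
\begin{equation}\label{eq:three}
\cC\cong q\,\CBNr(\cL),\qquad\cC/(H)\cong q\,\CKhr(\cL),\qquad\cC\otimes_R\Lambda\cong\CKh(\cL).
\end{equation}

\begin{proposition}\label{prop:cube}
There is an $R$-linear isomorphism of complexes $\Mor(\cD(\mir T_1),\cD(T_2))\cong q^{-2}\cC$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:algebra}, the left-hand side is $\Mor(\br{\mir T_1},\br{T_2})$. The cube of $\mir T_1$ is that of $T_1$ with arrows and gradings reversed, and $\Hom(-,b)$ reverses them back. We therefore get one summand $\Hom(a,b)=q^{-2}\Sk(\bar ab)$ for each pair of resolutions $a$ of $T_1$ and $b$ of $T_2$, and $\bar ab$ is the corresponding resolution of $\cL$. The grading shifts add up to those of $\cL$, and the edge maps are saddles up to sign. By the formula for $\partial$, every square has an odd number of minus signs. Any two such sign assignments on a cube give isomorphic complexes.
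\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairing}]
Let $P$ and $Q$ be bounded complexes of finitely generated free graded $R$-modules, and let $P^\vee$ be the dual of $P$. Theorem~\ref{thm:classification} and Proposition~\ref{prop:cube} give
\[
\HF\big(L[\cD(\mir T_1)\otimes_RP],\,L[\cD(T_2)\otimes_RQ]\big)\cong H_*\big(q^{-2}\cC\otimes_RP^\vee\otimes_RQ\big).
\]
Taking $P=Q=R$ gives the formula for $\BNr(\cL)$, by \eqref{eq:three}.

The complex $P_1$ is a free resolution of $qR/(H)$. The complex $P_2$ is a free resolution of $q^2\Lambda$: its matrix is injective, and its columns are the relations $H\cdot x_0=0$ and $2x_0+H\cdot1=0$ that present $\Lambda$. So by \eqref{eq:three},
\[
H_*(q^{-2}\cC\otimes_RP_1)\cong\Khr(\cL)\qquad\text{and}\qquad H_*(q^{-2}\cC\otimes_RP_2)\cong\Kh(\cL).
\]
Finally, $P_1^\vee\cong hP_1$ and $P_2^\vee\cong hP_2$, the latter by reversing the order of the bases. Taking one of $P$ and $Q$ to be $P_1$ or $P_2$, and the other to be $R$, gives the remaining formulas.
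\end{proof}

\begin{remark}
The identification $\Kh(\cL)\cong H_*(q^{-1}\CBNr(\cL)\otimes_RP_2)$ did not use that $\kk$ is a field. It holds over any commutative ring, as was suggested in \cite[Section~3]{KWZ}.
\end{remark}

\end{document}
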